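\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\Sm}{\mathcal N}
\newcommand{\HH}{\mathbb H^2}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{On the structure of one dimensional wave operators\\ for arbitrary integrable potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a real integrable potential on the line, we study when the wave operators belong to the $C^*$-algebra in which Levinson's theorem is an index theorem. Three conditions are necessary: finitely many eigenvalues, a limit of the scattering matrix at zero energy, and the absence of a borderline resonance. We prove that they are sufficient for every value of the coupling constant but at most one, and that an exceptional value can occur. Away from this value we obtain an explicit formula for the wave operators modulo compact operators, and the corresponding Levinson theorem.
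\end{abstract}

\section{Introduction}

Let $H_0=-\Delta$ and $H=H_0+V$ act in $L^2(\R)$, with wave operators $\Omega_\pm$ and scattering operator $S=S(H_0)$. Let $A$ be the generator of dilations and $P$ the parity. Kellendonk and Richard \cite{KR} proved that if $\langle x\rangle^\rho V\in L^1$ for some $\rho>5/2$, then $\Omega_-$ is a compact perturbation of
\begin{equation}\label{OS}
\Omega_S:=1+\tfrac12\big(1-R(A)\big)(S-1),\qquad R(A)=-\tanh(\pi A)-iP\cosh(\pi A)^{-1}.
\end{equation}
Their main theorem follows: $\Omega_\pm$ belong to the $C^*$-algebra $\E$ generated by the matrix functions of $A$ and of $H_0$ which are continuous up to the ends of the spectra, and the winding number of their symbol is minus the number $N$ of eigenvalues of $H$. They expected $\rho=1$ to be enough. Inoue \cite{I} later obtained the analogous theorem on the half-line for $|V(x)|\le C\langle x\rangle^{-2-\varepsilon}$, and exactly solvable inverse square models were studied in \cite{BDG,IR}. To our knowledge, no condition in the literature is both necessary and sufficient.

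In this article we only assume that $V$ is real and integrable. Consider the following conditions.
\begin{itemize}
\item[(C1)] $H$ has finitely many eigenvalues.
\item[(C2)] The limit $S(0):=\lim_{\lambda\searrow0}S(\lambda)$ exists.
\item[(C3)] There is no \emph{critical resonance}, that is, no solution $u\notin L^2(\R)$ of $-u''+Vu=0$ such that $\int_{-\ell}^\ell|u|^2=O(\ell^\varepsilon)$ as $\ell\to\infty$ for every $\varepsilon>0$.
\end{itemize}
Our main result, Theorem \ref{main}, is that for the operators $H_0+gV$ the equivalence
\begin{equation}\label{equiv}
\Omega_\pm\in\E\quad\Longleftrightarrow\quad\text{(C1), (C2) and (C3)}
\end{equation}
holds \emph{for all $g\in\R$ with at most one exception}. The implication from left to right always holds. There is no exception if $V$ has a constant sign near $+\infty$ and a constant sign near $-\infty$, nor if $V$ belongs to the class $\M$ defined by
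\begin{equation}\label{classM}
\sup_{r\ge1}\ r\int_r^\infty Q_\pm(s)^2\dd s<\infty,\qquad Q_\pm(r):=\int_r^\infty V(\pm x)\dd x .
\end{equation}
This is the form boundedness condition of Maz'ya and Verbitsky \cite{MV}, imposed at infinity only. It holds if $\langle x\rangle V\in L^1$, and also if $V=O(x^{-2})$.

Apart from the exceptional case, (C1)--(C3) also yield the formula
\begin{equation}\label{formula}
\Omega_-=\Omega_S+D_\mu(A)(1+H_0)^{-1}+K,\qquad K\text{ compact}.
\end{equation}
Here $\mu>-1$ is a real symmetric $2\times2$ matrix with $\mu^2=\diag(\nu_+^2,\nu_-^2)$, $\nu_\pm\ge0$, and $D_\mu$ is the explicit function \eqref{Dmu}. The new term vanishes if $\nu_+=\nu_-=\frac12$, and is not compact otherwise.

\subsection{Inverse square tails and Levinson's theorem}

The numbers $\nu_\pm$ are Bessel orders. No asymptotic form of $V$ is assumed, but we show that the rescaled Jost solutions converge to those of $(\nu_\pm^2-\frac14)x^{-2}$. This is an inverse statement of Tauberian type, in the spirit of Kasahara's theorem for strings \cite{Ka}. For $V\ge0$ the criterion becomes explicit: $\Omega_\pm\in\E$ if and only if $rQ_+(r)$ and $rQ_-(r)$ have finite limits as $r\to\infty$, see Corollary \ref{positive}.

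Applied to \eqref{formula}, the index theorem reads
\begin{equation}\label{levinson}
\tfrac1{2\pi}\big(\arg\det S(0)-\arg\det S(\infty)\big)=N-\tfrac12\tr\mu ,
\end{equation}
with a continuous branch of the argument. The classical corrections $\frac12$ and $0$ correspond to $\mu=\frac12$ and to $\mu$ with eigenvalues $\pm\frac12$. Corrections involving Bessel orders are known for potentials with a prescribed inverse square tail \cite{JNW}.

\subsection{The exceptional coupling constant}

One would like \eqref{equiv} to hold for every $V\in L^1$. This is false. Given any function $\omega(x)\to\infty$, we construct in Section \ref{seccounter} a smooth integrable potential with $|V(x)|\le\omega(x)x^{-2}$ for which (C1)--(C3) hold and $S(0)=1$, while $\Omega_\pm\notin\E$. So the exception cannot be removed, and the size condition $V=O(x^{-2})$ cannot be relaxed. We do not give a criterion at the exceptional value itself.

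\section{Scattering by an integrable potential}

Throughout, $V\in L^1(\R)$ is real and $H$ is defined by its quadratic form. We first collect standard facts, for which we refer to \cite[Ch.~5]{Y}. The spectrum of $H$ in $(0,\infty)$ is absolutely continuous. The strong limits $\Omega_\pm$ of $e^{itH}e^{-itH_0}$ as $t\to\pm\infty$ exist. They are isometries with range projection $1-P_p$, where $P_p$ projects onto the span of the eigenvectors. We write $\Omega=\Omega_-$ and $S=\Omega_+^*\Omega_-$.

The Jost solutions $f_\pm(x,k)=e^{\pm ikx}m_\pm(x,k)$ of $-f''+Vf=k^2f$ are analytic in $k\in\C_+$ and continuous in $\overline{\C_+}\setminus\{0\}$. They satisfy $f_\pm(x,-\bar k)=\overline{f_\pm(x,k)}$ and
\begin{equation}\label{volterra}
|m_\pm-1|\le e^{\tau/|k|}-1,\qquad|m_\pm'|\le\tau e^{\tau/|k|},\qquad\tau=\Big|\int_x^{\pm\infty}|V|\Big| .
\end{equation}
The transmission coefficient $T=2ik/(f_-f_+'-f_-'f_+)$ tends to $1$ as $|k|\to\infty$. Its poles are the points $i\kappa_j$, $\kappa_j>0$, for which $-\kappa_j^2$ is an eigenvalue. Green's function is $G(x,y;k^2)=\frac i{2k}Tf_-(x,k)f_+(y,k)$ for $x\le y$. Let $e_+,e_-$ be the standard basis of $\C^2$. For real $k\ne0$ and either sign,
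\begin{equation}\label{psi}
\psi(x,k):=T\binom{f_-(x,k)}{f_+(x,k)}=\overline{f_\pm}\,e_\pm+f_\pm\,\Sigma(k)e_\pm,\qquad
\Sigma=\begin{pmatrix}R_+&T\\T&R_-\end{pmatrix}.
\end{equation}
The matrix $\Sigma(k)$ is unitary and continuous, $\det\Sigma=-T/\overline T$, and $\psi(x,k)=\Sigma(k)\psi(x,-k)$.

We identify $L^2(\R)$ with $L^2(\R_+;\C^2)$ through $\F\phi(k)=(\hat\phi(-k),\hat\phi(k))$. Then $P=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, $S(k^2)=P\Sigma(k)$ and $S(\infty)=1$. We say that an operator has the \emph{kernel} $\mathsf k$ if it maps $\phi$ to $(2\pi)^{-1/2}\int_0^\infty\mathsf k(x,k)\cdot\F\phi(k)\dd k$, the dot being bilinear. The kernel of $\Omega$ is $\psi$. By \cite[Lemmas 1 and 3]{KR}, the kernel of $\Omega_S$ at $x=\pm r$, $r>0$, is
\begin{equation}\label{kerOS}
e^{-ikr}e_\pm+e^{ikr}\Sigma(k)e_\pm .
\end{equation}
For $\phi\in L^2$ with compact support we set $\tilde\phi(k)=(2\pi)^{-1/2}\int\psi(x,k)\phi(x)\dd x$. Then $\|\tilde\phi\|_{L^2(\R_\pm)}\le\|\phi\|$. If $u_j$ are real orthonormal eigenfunctions with eigenvalues $\lambda_j\le0$, the eigenfunction expansion reads
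\begin{equation}\label{green}
G(x,y;k^2)=\sum_j\frac{u_j(x)u_j(y)}{\lambda_j-k^2}+\frac1{2\pi}\int_0^\infty\frac{\psi(x,t)\cdot\overline{\psi(y,t)}}{t^2-k^2}\dd t .
\end{equation}

\subsection{The algebra $\E$}

Let $A=-i(x\partial_x+\frac12)$. The algebra $\E$ is generated by the operators $\varphi_1(A)\varphi_2(H_0)$, with $\varphi_1$ and $\varphi_2$ continuous $M_2(\C)$-valued functions on $[-\infty,\infty]$ and $[0,\infty]$. We use the following facts from \cite{GI} and \cite[Lemma 6, Prop.~7, Lemma 10]{KR}.

The algebra $\E$ contains the compact operators. The quotient is the algebra of continuous $M_2(\C)$-valued functions on the boundary of $[0,\infty]\times[-\infty,\infty]$. The image of $F\in\E$, called its symbol, has components $\Gamma_1,\dots,\Gamma_4$ on the sides $H_0=0$, $A=+\infty$, $H_0=\infty$, $A=-\infty$. For a generator they are obtained by restricting $\varphi_1\varphi_2$. With $\chi$ denoting spectral projections, one has as $t\to+\infty$
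\begin{equation}\label{limits}
\begin{gathered}
\|(F-\Gamma_1(A))\chi(H_0\le1/t)\|\to0,\\
\|(F-\Gamma_2(H_0))\chi(A\ge t)\|\to0,\qquad\|(F-\Gamma_4(H_0))\chi(A\le-t)\|\to0 .
\end{gathered}
\end{equation}
If $F$ is Fredholm, its index is the winding number of the determinant of its symbol, the first two sides being oriented by increasing $A$ and increasing $H_0$.

Complex conjugation preserves $\E$ and exchanges $\Omega_+$ and $\Omega_-$. It therefore suffices to study $\Omega$.

\subsection{A first order system}

Assume (C1). We work near $+\infty$ and write $f=f_+$, $m=m_+$, $Q=Q_+$. Each statement has a mirror image at $-\infty$. By Sturm's oscillation theorem there are $r_0\ge1$ and a real solution $u$ of $-u''+Vu=0$ with no zeros in $|x|\ge r_0$. We make the usual Miura substitution $q=u'/u$, so that $V=q'+q^2$. For $r\ge r_0$ define $a(r,k)$ and $b(r,k)$ by
\[
f=e^{ikr}(a+b),\qquad f'-qf=ike^{ikr}(a-b).
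\]
The Schr\"odinger equation becomes
\begin{equation}\label{dirac}
a'=qb,\qquad b'=qa-2ikb .
\end{equation}
Set also $n=Tm_-$ and $\xi=Tf_-/f=e^{-2ikr}n/m$. Then
\begin{equation}\label{nxi}
\xi'=-2ik/f^2,\qquad\text{and}\qquad n=\overline m+R_+e^{2ikr}m\quad\text{for real }k .
\end{equation}

Let $B(k)=\prod_j\frac{k-i\kappa_j}{k+i\kappa_j}$. We denote by $\HH$ the Hardy space of $\C_+$, and by $\Sm$ the Smirnov class, formed by the analytic functions dominated by an outer function. An element of $\Sm$ whose boundary values are in $L^2$, or are bounded, is in $\HH$, or obeys the same bound \cite[Ch.~II]{Ga}.

\begin{lemma}\label{basic}
Assume {\rm(C1)}, and let $r\ge r_0$.
\begin{enumerate}
\item[(i)] $q\to0$ at infinity, $I(r):=\int_r^\infty q^2$ is finite, and $q=I-Q$.
\item[(ii)] $(a,b)\to(1,0)$ as $r\to\infty$, and $|a|^2-|b|^2\ge1$ on $\overline{\C_+}\setminus\{0\}$.
\item[(iii)] $m(r,\cdot)$ and $BT$ are outer, and $BT$ is bounded. The functions $m_\pm(x,\cdot)$ are dominated by an outer function, locally uniformly in $x\in\R$.
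\item[(iv)] $|Bn|\le2|m|$ in $\C_+$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) This is Hartman's argument \cite[Ch.~XI]{Ha}. With $J(r)=\int_{r_0}^rq^2$ one has $q=q(r_0)+\int_{r_0}^rV-J$. If $J$ were unbounded, then $J'\ge J^2/4$ for large $r$, and $J$ would blow up at a finite point. Hence $q$ is in $L^2$ and has a limit, which must be $0$.

(ii) The limits follow from (i), \eqref{volterra} and $b=(qm-m')/2ik$. By \eqref{dirac}, $(|a|^2-|b|^2)'=-4|b|^2\im k\le0$.

(iii) The function $\ln|a(r,\cdot)|$ is harmonic and nonnegative. It is continuous up to $\R\setminus\{0\}$ and vanishes at infinity. Since $|a'|\le|qa|$, we may use \eqref{volterra} at an arbitrarily distant point, and find $\ln|a|=o(1/|k|)$ as $k\to0$. So the representing measure of $\ln|a|$ has no singular part, and $a$ is outer. So is $m=a(1+b/a)$, because $1+b/a$ has positive real part.

For $|k|\le1$ the Cauchy data of $f$ at $r_0$ are $O(|a(r_0,k)|)$, and hence so are $f$ and $f'$ on any compact interval. For $|k|\ge1$ we use \eqref{volterra} and $|a|\ge1$. This proves the domination, and also that $1/T\in\Sm$. Hence $1/(BT)\in\Sm$.

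For $t\ge0$ the function $k/(t^2-k^2)$ has positive imaginary part in $\C_+$. Thus \eqref{green} shows that $kB(k)G(-r_0,r_0;k^2)\in\Sm$. Dividing by $m_-(-r_0,\cdot)m_+(r_0,\cdot)$ gives $e^{2ikr_0}BT\in\Sm$, so this function is bounded by $1$. Since $T\to1$ at infinity, $BT$ is bounded. Its reciprocal being in $\Sm$, it is outer.

(iv) By (iii), $Bn/m\in\Sm$. By \eqref{nxi}, its boundary values are bounded by $2$.
\end{proof}

\section{Consequences of a limit at zero energy}

In this section we assume (C1) and (C2), and write $\Sigma_0=\Sigma(0+)$. We derive a decay property of $V$ and a low energy bound. Both come from the following elementary coercivity estimate for a Riemann--Hilbert problem with constant jump.

\begin{lemma}\label{RH}
Let $U$ be a unitary $2\times2$ matrix for which neither $i$ nor $-i$ is an eigenvalue. There is $c>0$ such that all $\C^2$-valued $F\in\HH$ satisfy
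\[
\|F(k)-UF(-k)\|_{L^2(\R_+)}\ge c\,\|F\|_{L^2(\R)} .
\]
\end{lemma}

\begin{proof}
By diagonalisation we may take $F$ and $U$ scalar. Let $J=\int_0^\infty F(k)\overline{F(-k)}\dd k$. The integrand is a product of two elements of $\HH$, so its integral over $\R$ vanishes. This means that $J+\bar J=0$. Moreover $2|J|\le\|F\|^2$. The square of the left side is therefore $\|F\|^2-2\operatorname{Re}(\bar UJ)\ge(1-|\im U|)\|F\|^2$.
\end{proof}

\subsection{Decay of the potential}

\begin{lemma}\label{A2}
For large $\ell$, the real function $f=f(\cdot,i/\ell)$ satisfies $\int_\ell^{8\ell}(f^2+f^{-2})\le C\ell$.
\end{lemma}

\begin{proof}
By Lemma \ref{basic}(iv), $\xi(\cdot,i/\ell)$ is bounded on $[\ell,8\ell]$ uniformly in large $\ell$. Since $\xi'=2/(\ell f^2)$, the bound on $f^{-2}$ follows. We turn to $f^2$.

a) We construct a weight. The argument of $BT$ is odd and continuous on $\R\setminus\{0\}$, and vanishes at infinity. It has a limit at $0+$, because $T/\overline T=-\det\Sigma$. So for some $\gamma\in\R$ the function $\arg(BT)-\gamma\arg\frac k{k+i}$ is in $C_0(\R)$. Fix $\beta\ge\max(\gamma,0)$ such that Lemma \ref{RH} applies to $U=-e^{-i\pi\beta}\Sigma_0^{-1}$, with a constant $c\le1$.

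Approximate the above element of $C_0(\R)$ within $c/8$ by an odd function in $C_c^\infty$. The latter is the imaginary part of a bounded analytic function. Dividing $BT\big(\frac{k+i}k\big)^\gamma$ by the exponential of that function, we obtain an outer function $E$ with
\[
E(-\bar k)=\overline{E(k)},\qquad|\arg E|\le c/8,\qquad\big|\tfrac k{k+i}\big|^\gamma|E|\le C|T|\ \text{ on }\R .
\]
For $\delta>0$ let $E_\delta=E/(E+\delta)$. Then $|\arg E_\delta|\le c/8$ and $|E_\delta|\le\min(1,|E|/\delta)$. Finally, let $w(z)=(-iz)^\beta\big(\sin(z/p)/z\big)^p$ with an integer $p\ge\beta+1$. Then $|w(z)|\le Ce^{\im z}/(1+|z|)$ in $\overline{\C_+}$, and $w(z)=e^{-i\pi\beta}w(-z)$ for $z>0$.

b) For $\phi\in L^2(\ell,8\ell)$ set
\[
\Phi(k)=\int f(r,k)\phi(r)\dd r,\qquad F(k)=E_\delta(k)w(\ell k)\Phi(k)\,e_+ .
\]
By Lemma \ref{basic}, $F\in\Sm$. On $\R$ one has $|F|\le C_{\delta,\ell}|T\Phi|$, and $T\Phi$ is a component of $\sqrt{2\pi}\,\tilde\phi\in L^2$. Thus $F\in\HH$. For $k>0$, \eqref{psi} gives
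\[
F(k)-U(k)F(-k)=\sqrt{2\pi}\,E_\delta(k)w(\ell k)\Sigma(k)^{-1}\tilde\phi(k),
\]
with the unitary matrix $U(k)=-e^{-i\pi\beta}E_\delta(k)E_\delta(-k)^{-1}\Sigma(k)^{-1}$. There is $k_0>0$, independent of $\delta$ and $\ell$, such that $\|U(k)-U\|\le c/2$ for $0<k\le k_0$. Lemma \ref{RH} yields
\[
\tfrac c2\|F\|\le C\|\phi\|+2\|F\|_{L^2(|k|>k_0)} .
\]
For $|k|>k_0$ one has $|\Phi|\le C\ell^{1/2}\|\phi\|$ by \eqref{volterra}, and $\|w(\ell\,\cdot)\|=C\ell^{-1/2}$. So $\|F\|\le C\|\phi\|$ uniformly in $\delta$ and $\ell$. Consequently $|F(i/\ell)|\le C\ell^{1/2}\|\phi\|$. Letting $\delta\to0$ and using $w(i)\ne0$, we get $|\Phi(i/\ell)|\le C\ell^{1/2}\|\phi\|$. The claim follows by duality.
\end{proof}

\begin{proposition}\label{tauber}
Assume {\rm(C1)} and {\rm(C2)}. Suppose that for some real $g\notin[0,1]$ the equation $-u''+gVu=0$ has a real solution without zeros near $+\infty$. Then $Q_+$ satisfies \eqref{classM}.
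\end{proposition}

\begin{proof}
a) Let $g<0$. The proof of Lemma \ref{basic}(i) applies to $gV$ and gives $q_g=I_g-gQ$. Hence $X:=|g|I+I_g$ equals $|g|q+q_g$, and
\[
-X'=|g|q^2+q_g^2\ge X^2/(1+|g|).
\]
So $X\le C/r$ for large $r$. Then $I\le C/r$, and $Q=I-q$ satisfies \eqref{classM}.

b) Let $g>1$. The form of $H_0+gV$ is nonnegative on real functions $\phi$ supported far enough to the right. For these, $\int(\phi'^2+V\phi^2)\ge(1-1/g)\int\phi'^2$. Take $\phi=\zeta f$, where $f=f(\cdot,i/\ell)$ and $\zeta$ is supported in $[\ell,8\ell]$, equals $1$ on $[2\ell,4\ell]$, and satisfies $|\zeta'|\le C/\ell$. Since $\int(\phi'^2+V\phi^2)\le\int f^2\zeta'^2$, Lemma \ref{A2} gives $\int_{2\ell}^{4\ell}f'^2\le C/\ell$.

Let $v=f'/f$. By the bound on $f^{-2}$ and the Cauchy--Schwarz inequality, $\int_{2\ell}^{4\ell}|v|\le C$. So the values of $f$ on $[2\ell,4\ell]$ are comparable to each other, and thus to $1$. It follows that $\int_{2\ell}^{4\ell}v^2\le C/\ell$. Now $(Q+v)'=\ell^{-2}-v^2$, so $Q+v$ varies by at most $C/\ell$ on this interval. If $c_\ell$ is the mean of $Q$ there, we obtain $\int_{2\ell}^{4\ell}|Q-c_\ell|^2\le C/\ell$. Comparing overlapping intervals gives $|c_\ell-c_{3\ell/2}|\le C/\ell$. As $c_\ell\to0$, we conclude that $|c_\ell|\le C/\ell$, and \eqref{classM} follows.
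\end{proof}

\subsection{A low energy bound}

For $\ell\ge1$ let $Z_\ell$ be the space of $\phi\in L^2$ supported in $[-\ell,\ell]$ with $P_p\phi=0$, and let $Z=\bigcup_\ell Z_\ell$. Choose compactly supported $v_j\in L^2$ with $\langle u_i,v_j\rangle=\delta_{ij}$. Then $\Pi\phi:=\phi-\sum_j\langle u_j,\phi\rangle v_j$ lies in $Z$ whenever $\phi$ has compact support. We write $\|\cdot\|_\kappa$ for the norm of $L^2(-\kappa,\kappa)$.

\begin{proposition}\label{low}
Assume {\rm(C1)--(C3)}. There are $\eta\in(0,\frac12]$ and $C$ such that $\|\tilde\phi\|_\kappa\le C(\kappa\ell)^\eta\|\phi\|$ for all $\kappa>0$, $\ell\ge1$ and $\phi\in Z_\ell$.
\end{proposition}

\begin{proof}
a) Choose $\eta_0\in(0,\frac12]$ such that Lemma \ref{RH} applies to $U=e^{i\pi\alpha}\Sigma_0$ for every $\alpha\in(0,\eta_0]$, and fix such an $\alpha$. If $\phi\in Z_\ell$, then $\tilde\phi$ has no pole at $i\kappa_j$, because $f_\pm(\cdot,i\kappa_j)$ are eigenfunctions. By Lemma \ref{basic}, $e^{ik\ell}\tilde\phi$ is in $\Sm$, and hence in $\HH$. So is $F=(\ell\delta\kappa-i\ell k)^{-\alpha}e^{ik\ell}\tilde\phi$ for any $\delta>0$. For $k>0$,
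\[
F(k)=e^{2i\alpha\arctan(k/\delta\kappa)}e^{2ik\ell}\,\Sigma(k)F(-k).
\]
If $\delta=\delta(\alpha)$ is small, the matrix on the right is within $c/2$ of $U$ for $\kappa\le k\le\delta/\ell$. Lemma \ref{RH} then bounds $\|F\|$ by the norm of $F$ on $\{|k|<\kappa\}\cup\{|k|>\delta/\ell\}$. Thus
\begin{equation}\label{dich}
\big\|(\ell\kappa+\ell|k|)^{-\alpha}\tilde\phi\big\|\le C_\alpha\big((\ell\kappa)^{-\alpha}\|\tilde\phi\|_\kappa+\|\phi\|\big).
\end{equation}

b) Let $Z'$ be the space of $\phi\in Z$ with $|k|^{-\alpha}\tilde\phi\in L^2$ for some $\alpha>0$. Let $Z''$ be the space of $\phi\in Z$ with $\int u\phi=0$ for all zero energy solutions $u$. Any $\phi\in Z''$ equals $H\phi_1$ with $\phi_1$ compactly supported, so $\tilde\phi=k^2\tilde\phi_1$. Hence $Z''\subset Z'$, with any exponent $\alpha\le2$. As $\dim Z/Z''\le2$, a single exponent $\eta\le\eta_0$ serves for all of $Z'$. Letting $\kappa\to0$ in \eqref{dich} gives
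\begin{equation}\label{hardy}
\big\||\ell k|^{-\eta}\tilde\phi\big\|\le C\|\phi\|,\qquad\phi\in Z'\cap Z_\ell .
\end{equation}
It remains to prove that $Z'=Z$.

c) Suppose that $Z=Z'\oplus W$ with $W\ne0$, and let $\pi_W$ be the projection onto the finite dimensional space $W$. Fix $\alpha\in(0,\eta/2)$. For all small $\kappa$ and all $\phi\in W$ one has $\|\tilde\phi\|_\kappa\ge\kappa^\alpha\|\phi\|$. Otherwise \eqref{dich}, compactness and Fatou's lemma would produce a unit vector in $W\cap Z'$. For $\phi\in Z_\ell$ with $\ell$ large, take $\kappa=\ell^{-2}$ and apply \eqref{hardy} to $\phi-\pi_W\phi$. This gives
\[
\ell^{-2\alpha}\|\pi_W\phi\|\le C\|\phi\|+C\ell^{-\eta}\|\phi-\pi_W\phi\|,
\]
and so $\|\pi_W\phi\|\le C\ell^{2\alpha}\|\phi\|$.

Compose $\pi_W$ with a nonzero linear form on $W$. The result vanishes on $Z''$, so it equals $\phi\mapsto\int u\phi$ for a zero energy solution $u$. It does not vanish on $Z$, so $u\notin L^2$. Applying the last bound to $\Pi\phi$ with $\phi\in L^2(-\ell,\ell)$ arbitrary, we find $\int_{-\ell}^\ell|u|^2\le C_\alpha\ell^{4\alpha}$. Since $\alpha$ is arbitrarily small, this contradicts (C3).
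\end{proof}

\section{A formula for the wave operators}

In this section we assume (C1)--(C3) and $V\in\M$. We treat separately the regions where $kr$ is small, of order one, and large.

From $I=q+Q$ we get $rI(2r)^2\le2I(r)+C/r$. So $X(r)=rI(r)$ satisfies $X(2r)^2\le8X(r)+4C$, and is bounded. Hence
\begin{equation}\label{qbound}
\int_r^\infty q^2\le C/r,\qquad\int_r^{2r}|q|\le C\qquad(r\ge r_0).
\end{equation}
The function $\theta=b/a$ satisfies $|\theta|<1$ and $\theta(r)=-\int_r^\infty e^{2ik(s-r)}q(1-\theta^2)\dd s$ for $k\in\C_+$. Thus $|\theta|\le C(r\im k)^{-1/2}$. Summing $\ln a=-\int_r^\infty q\theta$ over dyadic intervals, we obtain an $M$ such that
\begin{equation}\label{mbound}
\begin{gathered}
|m(r,z/r)|\le C(1+1/\im z)^M,\qquad m(r,iy/r)\ge y/C\quad(0<y\le1),\\
|m(r,z/r)-1|\le C(\im z)^{-1/2}\quad(\im z\ge1).
\end{gathered}
\end{equation}
The lower bound follows from $a\ge1$ on the imaginary axis and from Harnack's inequality for $\operatorname{Re}(1+\theta)$.

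\begin{lemma}\label{pointwise}
For $r\ge r_0$ and $k>0$ one has $\psi=\psi^0+\psi^1$, where $\psi^1\in L^2(\mathrm dr\dd k)$ and
\[
r\int_0^{\delta/r}|\psi^0(r,k)|^2\dd k\le C\delta^{2\eta}\quad(\delta\le1),\qquad\lim_{r\to\infty}r\int_0^\infty|\psi^1(r,k)|^2\dd k=0 .
\]
Moreover $ru_j(r)^2\to0$ for each eigenfunction.
\end{lemma}

\begin{proof}
Normalise $u(r)=1$. By \eqref{qbound}, $u$ is comparable to $1$ on $[r,2r]$. On this interval put $t(x)=\int_r^xu^{-2}$ and $p(t)=t\,(1-t/t(2r))^2$. Define $\phi_r=-p''(t)u^{-3}$ and $\gamma_r=-p(t)u$ there, and extend both by zero. Then $\|\phi_r\|^2\le C/r$ and $\|\gamma_r\|^2\le Cr^3$. If $-w''+Vw=k^2w$, then $\partial_t^2(w/u)=-k^2u^3w$, and two integrations by parts give
\[
w(r)=\int\phi_rw+k^2\int\gamma_rw .
\]
We may therefore take
\[
\psi^0=\sqrt{2\pi}\,\big(\widetilde{\Pi\phi_r}+k^2\tilde\gamma_r\big),\qquad\psi^1=\sqrt{2\pi}\sum_j\langle u_j,\phi_r\rangle\tilde v_j .
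\]
The assertions follow from Proposition \ref{low} and from $r|\langle u_j,\phi_r\rangle|^2\le C\int_r^{2r}u_j^2$. This inequality also gives the last claim if $\lambda_j=0$. The other eigenfunctions decay exponentially.
\end{proof}

\subsection{Rescaled Jost solutions}

\begin{lemma}\label{reflect}
Let $r_j\to\infty$ and $0\le k_j\to0$. Suppose either that $k_j=0$ for all $j$, and set $\mathcal I=(0,\infty)$, or that $k_jr_j\to\infty$, and set $\mathcal I=\R$. Let $m_j(z)=m(r_j,k_j+z/r_j)$ and $n_j(z)=n(r_j,k_j+z/r_j)$. Along a subsequence, these functions converge locally uniformly in $\C_+$. The limits $m_*,n_*$ extend analytically across $\mathcal I$, one has $m_j\to m_*$ in $L^2_{\rm loc}(\mathcal I)$, and
\begin{equation}\label{jump}
n_*(z)=\overline{m_*(\bar z)}+\sigma e^{2iz}m_*(z),\qquad\sigma=\lim R_+(0+)e^{2ik_jr_j}.
\end{equation}
In the second case $m_*=1$.
\end{lemma}

\begin{proof}
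The subsequence exists by \eqref{mbound} and Lemma \ref{basic}(iv). Recall that if analytic functions converge in $\C_+$ and are locally bounded by a fixed power of $1/\im z$, then their boundary values converge as distributions \cite[Thm.~3.1.11]{Ho}. This applies to $m_j$, to $n_j$, and to $\Phi_j=m_j(n_j-\sigma e^{2iz}m_j)$.

By \eqref{nxi} and (C2), uniformly on compact subsets of $\mathcal I$,
\[
n_j-\sigma e^{2iz}m_j=\overline{m_j}+o(1)\,m_j,\qquad\Phi_j=(1+o(1))\,|m_j|^2 .
\]
Testing the second relation against nonnegative functions shows that $m_j$ is bounded in $L^2_{\rm loc}(\mathcal I)$. The first relation then gives \eqref{jump} on $\mathcal I$ in the sense of distributions. The continuation follows from the edge of the wedge theorem \cite[Thm.~3.1.12]{Ho}. Now $m_j\to m_*$ and $|m_j|^2\to|m_*|^2$ as distributions on $\mathcal I$, so the convergence holds in $L^2_{\rm loc}$.

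If $\mathcal I=\R$, then $m_*$ is entire and $|m_*|\le C(1+1/|\im z|)^M$. The mean value inequality for $\ln|m_*|$ on unit discs shows that $m_*$ is bounded. So it is constant, and the constant is $1$ by \eqref{mbound}.
\end{proof}

Let $h_\nu(z)=\sqrt{\pi z/2}\,e^{i\pi(2\nu+1)/4}H^{(1)}_\nu(z)$, with $H_\nu^{(1)}$ the Hankel function. This is the solution of $-h''+(\nu^2-\frac14)z^{-2}h=h$ which behaves like $e^{iz}$ at infinity. One has $h_{-\nu}=h_\nu$, and for $z>0$
\begin{equation}\label{bessel}
\psi_\nu(z):=\sqrt{2\pi z}\,e^{-i\pi(2\nu+1)/4}J_\nu(z)=\overline{h_\nu(z)}+e^{-i\pi(\nu+1/2)}h_\nu(z).
\end{equation}
The continuations of $h_\nu$ and $\psi_\nu$ are real on $i\R_+$. Step b) of the next proof adapts the Liouville argument familiar from isomonodromic deformations.

\begin{proposition}\label{homog}
There are $\nu_\pm\ge0$ such that $f_\pm(\pm r,z/r)\to h_{\nu_\pm}(z)$ as $r\to\infty$, locally uniformly in $\C_+$ and in $L^2_{\rm loc}(0,\infty)$. Moreover $\Sigma_0=e^{-i\pi(\mu+1/2)}$ for a real symmetric matrix $\mu>-1$ with $\mu^2=\diag(\nu_+^2,\nu_-^2)$.
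\end{proposition}

\begin{proof}
Let $\ell_j\to\infty$ and $F_j(s,z)=f(\ell_js,z/\ell_j)$. The identity $f'=qf+ike^{ikr}(a-b)$ and the above bounds show that $\partial_sF_j$ is bounded in $L^2_{\rm loc}(\mathrm ds)$, locally uniformly in $z\in\C_+$. Along a subsequence, $F_j$ thus converges locally uniformly on $(0,\infty)\times\C_+$ to a function $F$. By Hurwitz's theorem $F$ has no zeros. By \eqref{nxi} we may assume that $(Tf_-)(\ell_js,z/\ell_j)$ also converges, to a function $\Psi$, and then
\begin{equation}\label{ds}
\partial_s(\Psi/F)=-2iz/F^2 .
\end{equation}
Write $F=e^{izs}m_*$ and $\Psi=e^{-izs}n_*$. Then $|n_*|\le2|m_*|$, and $m_*(s,iy)\to1$ as $y\to\infty$. Integrating \eqref{ds} from $s/2$ to $s$ shows that $n_*(s,iy)\to1$ as well.

a) Fix $s$. We claim that $zF\Psi\to0$ as $z\to0$ in the sector $|\arg z-\frac\pi2|\le\frac\pi4$. Since $Tf_-f=-2ikG(r,r;k^2)$, formula \eqref{green} gives
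\[
F\Psi(s,z)=\lim_j\frac{-iz}\pi\int_0^\infty\frac{|\psi(\ell_js,t/\ell_j)|^2}{t^2-z^2}\dd t .
\]
The eigenfunctions do not contribute, by Lemma \ref{pointwise}. Taking $z=i$ shows that the integrals with denominator $t^2+1$ are bounded. In the sector one has $|t^2-z^2|\ge\max(t^2,|z|^2)$. Splitting the integral at a small $t=\delta$ and using Lemma \ref{pointwise}, we get $|zF\Psi|\le C(\delta^{2\eta}+|z|^2/\delta^2)$. This proves the claim.

b) For the same $s$, consider
\[
\mathcal W(z)=F\partial_z\Psi-\Psi\partial_zF=-2is\,m_*n_*+m_*\partial_zn_*-n_*\partial_zm_* .
\]
By Lemma \ref{reflect}, $\Psi=\overline F+R_+(0+)F$ for $z>0$, so $\mathcal W$ is purely imaginary there. Also $\mathcal W(-\bar z)=-\overline{\mathcal W(z)}$. By reflection, $\mathcal W$ extends to an even analytic function on $\C\setminus\{0\}$, bounded by $C(1+1/|\im z|)^{2M+1}$. The mean value inequality for $\ln|\mathcal W|$ on discs of radius $|z|/2$ shows that $\mathcal W$ is bounded at infinity and has at most a pole at $0$.

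By \eqref{mbound}, $|\ln F(s,iy)|\le C\ln(1/y)$ for small $y$. So $y\,\partial_y\ln F(s,iy)$ is bounded along some sequence $y\to0$. Write $\mathcal W=\partial_z(F\Psi)-2F\Psi\,\partial_zF/F$. By a) and Cauchy's estimate, $\mathcal W(iy)=o(y^{-2})$ along that sequence. Being even, $\mathcal W$ has no pole. It is therefore constant, and letting $z\to i\infty$ gives $\mathcal W=-2is$.

c) We have shown that $\partial_z(\Psi/F)=-2is/F^2$. Together with \eqref{ds}, this implies that $\Psi/F$ depends only on $sz$. By \eqref{ds} again, $F(s,z)=h(sz)$ for an analytic function $h$ on $\C_+$.

The $s$-derivative of the Wronskian of $F_j(\cdot,z_1)$ and $F_j(\cdot,z_2)$ equals $(z_1^2-z_2^2)F_j(\cdot,z_1)F_j(\cdot,z_2)$. This identity passes to the limit, since $\partial_sF_j$ converges weakly. Hence $\partial_s^2F/F+z^2$ does not depend on $z$, which means that $z^2(h''/h+1)$ is a constant $c$. The function $h(iy)$ is positive and behaves like $e^{-y}$ at infinity. Thus $c$ is real, $c\ge-\frac14$, and $h=h_\nu$ with $\nu=(c+\frac14)^{1/2}$.

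d) By \eqref{jump} and \eqref{bessel}, $\Psi(1,\cdot)=\psi_\nu+\big(R_+(0+)-e^{-i\pi(\nu+1/2)}\big)h_\nu$. Since $\Psi$ is real on $i\R_+$, we get $\im R_+(0+)=-\cos\pi\nu$. So only countably many values of $\nu$ can arise. On the other hand, the limit points of the continuous function $r\mapsto f(r,i/r)$ form an interval, and $h_\nu(i)=\sqrt{2/\pi}\,K_\nu(1)$ is strictly increasing in $\nu\ge0$. Hence $\nu=\nu_+$ is independent of the subsequence. With Lemma \ref{reflect}, this proves the first assertion.

e) Lindel\"of's theorem, applied to the bounded function $BT$, shows that $T(0+)$ is real. Therefore $\im\Sigma_0=-\diag(\cos\pi\nu_+,\cos\pi\nu_-)$. The symmetric unitary matrix $\Sigma_0$ has a real orthonormal eigenbasis. Let $v=(v_+,v_-)$ belong to it, with eigenvalue $\sigma$.

If $v_+\ne0$, then $\im\sigma=-\cos\pi\nu_+$. So $\sigma=e^{-i\pi(\mu_v+1/2)}$ with $\mu_v\in\{\nu_+,-\nu_+\}$. By Lemma \ref{pointwise} and Fatou's lemma, the limit $v_+(\overline{h_{\nu_+}}+\sigma h_{\nu_+})$ of $v\cdot\psi(r,z/r)$ is in $L^2(0,1)$. If $\nu_+\ge1$, then $h_{\nu_+}\notin L^2(0,1)$, and by \eqref{bessel} we can take $\mu_v=\nu_+$. Thus we can always arrange $\mu_v>-1$. The same holds with $\nu_-$ if $v_-\ne0$.

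If $\Sigma_0$ is diagonal, the basis $e_\pm$ yields a diagonal $\mu$. Otherwise the two eigenvalues are distinct and no component of an eigenvector vanishes. This forces $0<\nu_\pm<1$ and $\cos\pi\nu_+=\cos\pi\nu_-$, so $\nu_+=\nu_-$. The matrix defined by $\mu v=\mu_vv$ then has the required properties.
\end{proof}

\subsection{The region of large $kr$}

\begin{lemma}\label{osc}
The supremum $\epsilon(L)$ of $\big|\int_r^yq(s)e^{2iks}\dd s\big|$ over $L\le r\le y\le2r$ and real $k$ with $|k|r\ge L$ tends to $0$ as $L\to\infty$.
\end{lemma}

\begin{proof}
Let $r_j\to\infty$, $k_j>0$ and $k_jr_j\to\infty$. If $k_j$ stays away from $0$, integrate by parts and use $q\to0$ and $q'=V-q^2\in L^1$. So we may assume that $k_j\to0$.

Consider $a$ and $b$ at the complex momentum $k=k_j+i/r_j$, as functions of $s=r/r_j\in[1,2]$. They are bounded, and $a+b\to1$ uniformly by Lemma \ref{reflect}. By \eqref{dirac} and \eqref{qbound}, the functions $a$ are equicontinuous. Also, the integral in $s$ of $b=(qa-b')/2ik$ over any subinterval is $O(1/k_jr_j)$. These three facts imply that $b\to0$ and $a\to1$ uniformly. Since $(e^{2ikr}b)'=qae^{2ikr}$, we get $\int_{r_j}^yq(r)e^{2ikr}\dd r\to0$ uniformly in $y\in[r_j,2r_j]$. An integration by parts removes the factor $e^{-2r/r_j}$.
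\end{proof}

We shall use twice the following consequence of the Cauchy--Schwarz inequality and Fubini's theorem. Suppose that $\mathsf k(r,t)$, with $r,t>0$, is supported in $\{\alpha\le t/r\le\beta\}$, or in $\{\alpha\le tr\le\beta\}$. Then the integral operator which it defines satisfies
\begin{equation}\label{band}
\|\mathsf k\|_{\rm op}^2\le\ln(\beta/\alpha)\ \sup_r\ r\int|\mathsf k(r,t)|^2\dd t .
\end{equation}

For real $k$, the vector $X=(a,e^{2ikr}b)$ solves
\begin{equation}\label{system}
X'=\mathsf QX,\qquad\mathsf Q=q(r)\begin{pmatrix}0&e^{-2ikr}\\e^{2ikr}&0\end{pmatrix},
\end{equation}
and $f=(e^{ikr},e^{-ikr})\cdot X$. Let $Y(r,y)$ be the propagator of \eqref{system} from $y$ to $r$. Enlarging $M$ to a positive integer, we have $\|Y(r,y)^{\pm1}\|\le2^M$ for $r\le y\le2r$. Fix an even Schwartz function $\zeta_0$ with $\zeta_0(0)=1$ and Fourier transform supported in $[-1/M,1/M]$. Set
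\[
\zeta_L(r,k)=\big(1-\zeta_0(kr/L)\big)^M,\qquad\rho(r,k)=f(r,k)-e^{ikr}.
\]

\begin{proposition}\label{high}
For large $r$ one has $r\int_{|k|r\ge1}|\rho|^2\dd k\le C$. The norm of the operator $\varphi\mapsto\int_\R\zeta_L\rho\,\varphi\dd k$ from $L^2(\R)$ to $L^2(L,\infty)$ tends to $0$ as $L\to\infty$.
\end{proposition}

\begin{proof}
a) Let $r\le y\le2r$ and $\Lambda(s)=\int_r^s\mathsf Q$. An integration by parts gives
\[
Y(r,y)-1=-\Lambda(y)+\int_r^y\Lambda(s)\mathsf Q(s)Y(s,y)\dd s .
\]
By \eqref{qbound} and Plancherel's theorem,
\begin{equation}\label{Y}
\int_\R\|Y(r,y)-1\|^2\dd k\le C\int_r^yq^2,\qquad\|Y(r,y)-1\|\le C\epsilon(L)\ \text{ if }r,|k|r\ge L .
\end{equation}
Choose $L_0$ with $1+C\epsilon(L_0)\le2^{1/4}$. Multiplying dyadic steps, we get for $r\ge L_0$
\[
\|Y(r,2^jr)\|\le C(1+1/|kr|)^M\,2^{j/4}.
\]

b) For $k\ne0$, $Y(r,y)$ converges as $y\to\infty$, because $X$ and $(\overline{X_2},\overline{X_1})$ are solutions tending to $e_+$ and $e_-$. Hence $\rho=\sum_{j\ge0}\rho_j$, where
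\[
\rho_j=(e^{ikr},e^{-ikr})\cdot Y(r,2^jr)\big(Y(2^jr,2^{j+1}r)-1\big)e_+ .
\]
By a) and \eqref{qbound}, $r\int(1+1/|kr|)^{-2M}|\rho_j|^2\dd k\le C2^{-j/2}$. This gives the first assertion. It also gives $r\int|\zeta_L\rho_j|^2\dd k\le C2^{-j/2}$, uniformly in $L\ge2$.

The function $k\mapsto(e^{ikr},e^{-ikr})\cdot Y(r,y)e_+$ is entire. By Gronwall's lemma it is $O(e^{-y\im k+(y-r)|\im k|})$. By the Paley--Wiener theorem, its Fourier transform is supported in $[r,2y-r]$. So the Fourier transform of $\zeta_L\rho_j$ is supported in $[r/2,2^{j+2}r]$. By \eqref{band}, the operator defined by $\zeta_L\rho_j$ has norm at most $C(j+3)^{1/2}2^{-j/4}$, uniformly in large $L$. It therefore suffices to treat $\sum_{j<p}\zeta_L\rho_j$ for a fixed $p$. The support property also gives almost orthogonality between dyadic ranges of $r$. So it suffices to estimate the restriction to $r\in[\ell,2\ell]$, uniformly in $\ell\ge L$.

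c) This finite sum equals $(e^{ikr},e^{-ikr})\cdot\mathsf s(r,k)$, with $\mathsf s=\zeta_L\,(Y(r,2^pr)-1)e_+$. By \eqref{Y}, treating $|k|r\ge\sqrt L$ and $|k|r<\sqrt L$ separately, $\sup|\mathsf s|\to0$ as $L\to\infty$. By \eqref{Y} again, for $\ell\le r'\le r\le2\ell$,
\[
\int|\mathsf s(r,k)-\mathsf s(r',k)|^2\dd k\le C_p\Big(\int_{r'}^rq^2+\int_{2^pr'}^{2^pr}q^2+\frac{(r-r')^2}{\ell^3}\Big).
\]
Divide $[\ell,2\ell]$ into $J$ equal intervals, and on each of them replace $\mathsf s$ by its value at the left endpoint. By \eqref{qbound}, the error has Hilbert--Schmidt norm at most $C_pJ^{-1/2}$. By Plancherel's theorem, the new operator has norm at most $CJ^{1/2}\sup|\mathsf s|$. Let $L\to\infty$, and then $J\to\infty$.
\end{proof}

\subsection{The remainder is compact}

With $\mathbf\Gamma$ denoting Euler's function, define for a real symmetric matrix $\mu>-1$
\[
\Xi_\mu(t)=e^{-i\pi(2\mu+1)/4}\,\mathbf\Gamma\big(\tfrac{\mu+1-it}2\big)\,\mathbf\Gamma\big(\tfrac{\mu+1+it}2\big)^{-1},\qquad\Theta_\mu=\Xi_{-P/2}^{-1}\,\Xi_\mu .
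\]
The operator with kernel $\psi_\mu(kr)e_\pm$ at $x=\pm r$ is a Hankel transform, and it is the identity for $\mu=-P/2$. The Mellin transform $\int_0^\infty J_\nu(z)z^{-it}\dd z=2^{-it}\mathbf\Gamma(\frac{\nu+1-it}2)/\mathbf\Gamma(\frac{\nu+1+it}2)$ shows that this operator equals $\Theta_\mu(A)$. For scalar orders this computation is found in \cite{BDG,PR}.

Let now $\mu$ be given by Proposition \ref{homog}. By Stirling's formula, $\Theta_\mu(-\infty)=1$ and $\Theta_\mu(+\infty)=P\Sigma_0=S(0)$. Hence the continuous function
\begin{equation}\label{Dmu}
D_\mu(t):=\Theta_\mu(t)-1-\tfrac12\big(1-R(t)\big)\big(S(0)-1\big)
\end{equation}
vanishes at $\pm\infty$. By \eqref{kerOS} and \eqref{bessel}, the kernel of $D_\mu(A)$ at $x=\pm r$ is $d_\pm(kr)$, where
\[
d_\pm(z)=\big(\overline{h_{\nu_\pm}(z)}-e^{-iz}\big)e_\pm+\big(h_{\nu_\pm}(z)-e^{iz}\big)\Sigma_0e_\pm .
\]
Since $e^{-iz}h_\nu(z)=1+i(\nu^2-\frac14)/2z+O(z^{-2})$, one has $D_\mu=0$ if and only if $\nu_+=\nu_-=\frac12$. After decreasing $\eta$, one also has $|d_\pm(z)|\le C\min(z^{\eta-1/2},z^{-1})$.

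\begin{theorem}\label{thmformula}
If $V\in\M$ and {\rm(C1)--(C3)} hold, then the operator $K$ defined by \eqref{formula} is compact.
\end{theorem}

\begin{proof}
We consider $x=r>0$ and write $d=d_+$. The kernel of $\Omega-\Omega_S$ is $\mathsf k=\bar\rho\,e_++\rho\,\Sigma e_+$, and that of $K$ is $\mathsf k-d(kr)/(1+k^2)$. On $\{r\le\ell\}$ both terms are square integrable. For $\mathsf k$ this follows from \eqref{green} when $k\le1$, and from \eqref{volterra} when $k\ge1$. Moreover $d(kr)k^2/(1+k^2)$ is square integrable on $\{r\ge1\}$, since $|d(z)|^2\le Cz^{-3/2}$. It thus suffices to show that the operator defined by $\mathsf k-d(kr)$ on $\{r\ge\ell\}$ tends to $0$ in norm as $\ell\to\infty$.

Write
\[
\mathsf k-d=\zeta_L\mathsf k-\zeta_Ld+(1-\zeta_L)\psi^1+(1-\zeta_L)(\mathsf k-d-\psi^1).
\]
The first two terms have small norm if $L$ is large and $\ell\ge L$. For the first this is Proposition \ref{high}. For the second, Schur's test gives the bound $C\int_0^\infty|1-\zeta_0(z/L)|^M|d(z)|z^{-1/2}\dd z$, which tends to $0$ as $L\to\infty$. Now fix $L$. The third term tends to $0$ in Hilbert--Schmidt norm as $\ell\to\infty$.

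By \eqref{band}, the norm of the last term is at most $\sum_{j\in\mathbb Z}\Delta_j(\ell)^{1/2}$, where
\[
\Delta_j(\ell)=\sup_{r\ge\ell}\ r\int_{2^{j-1}<kr\le2^j}|1-\zeta_L|^2\,|\mathsf k-d-\psi^1|^2\dd k .
\]
For each $j$ one has $\Delta_j(\ell)\to0$, by Proposition \ref{homog}, (C2) and Lemma \ref{pointwise}. For $j\le0$, Lemma \ref{pointwise} gives $\Delta_j\le C2^{2\eta j}$. For $j>0$, Proposition \ref{high} and the decay of $\zeta_0$ give $\Delta_j\le C_L2^{-j}$. Dominated convergence concludes the proof.
\end{proof}

\section{The criterion and the index theorem}

We return to an arbitrary real $V\in L^1(\R)$.

\begin{proposition}\label{nec}
If $\Omega\in\E$, then {\rm(C1)--(C3)} hold, and the symbol of $\Omega$ satisfies $\Gamma_2=S$ and $\Gamma_4=1$.
\end{proposition}

\begin{proof}
The symbol of the isometry $\Omega$ takes values in the isometric, hence unitary, matrices. So $P_p=1-\Omega\Omega^*$ is compact, which is (C1).

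Let $\phi_\tau=e^{-i\tau H_0}\phi$. Since $e^{i\tau H_0}Ae^{-i\tau H_0}=A+2\tau H_0$, one has $\chi(\pm A<t)\phi_\tau\to0$ as $\tau\to\pm\infty$, for every $t$. Also $(\Omega-S)\phi_\tau\to0$ as $\tau\to+\infty$, and $(\Omega-1)\phi_\tau\to0$ as $\tau\to-\infty$. By \eqref{limits}, $\Gamma_2(H_0)=S$ and $\Gamma_4=1$. In particular (C2) holds.

Suppose that $u$ is a critical resonance. We may take it real. Let $J(r)=\int_{-r}^ru^2$. As $J$ grows more slowly than any power, there are $r_j\to\infty$ with $J(2jr_j)/J(r_j)\to1$. Set $\ell_j=jr_j$ and $\phi_j=J(r_j)^{-1/2}u\zeta_j$. Here $\zeta_j=\zeta(\cdot/\ell_j)$, and $\zeta\in C_c^\infty(-2,2)$ is real and equals $1$ on $[-1,1]$. Then $\|\phi_j\|\to1$, $\phi_j\to0$ weakly, and
\[
\langle\phi_j,H\phi_j\rangle=J(r_j)^{-1}\int u^2\zeta_j'^2=o(\ell_j^{-2}).
\]
If $\lambda_i<0$, then $\lambda_i\langle u_i,u\zeta_j\rangle=\int u\,(2u_i'\zeta_j'+u_i\zeta_j'')$ is exponentially small in $\ell_j$. It follows that $\phi_j=\chi(0<H\le\ell_j^{-2})\phi_j+o(1)$. By the intertwining relation and \eqref{limits},
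\[
\phi_j=\Gamma_1(A)\chi(H_0\le\ell_j^{-2})\Omega^*\phi_j+o(1).
\]
Restrict this to $[-r_j,r_j]$, where $\phi_j$ has norm $1$, and dilate. We obtain
\[
\liminf_j\|\chi(|x|\le1/j)\,\Gamma_1(A)\,\chi(H_0\le1)\|\ge1 .
\]
But $\Gamma_1(A)$ commutes with $(1+H_0)^{-1}$ modulo compact operators, so $\chi(|x|\le1)\Gamma_1(A)\chi(H_0\le1)$ is compact. The above norms therefore tend to $0$, a contradiction.
\end{proof}

\begin{theorem}\label{main}
Let $V\in L^1(\R)$ be real.
\begin{enumerate}
\item[(a)] If $\Omega_+$ or $\Omega_-$ belongs to $\E$, then {\rm(C1)--(C3)} hold.
\item[(b)] Suppose that $V\in\M$, or that $V$ has a constant sign near each of $\pm\infty$. Then {\rm(C1)--(C3)} imply that $\Omega_\pm\in\E$, and that \eqref{formula} and \eqref{levinson} hold.
\item[(c)] Without any further assumption on $V$, the implication in {\rm(b)} holds for the potential $gV$, for all $g\in\R$ with at most one exception.
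\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) is Proposition \ref{nec}.

(b) At an end where $V\ge0$, Proposition \ref{tauber} applies with $g=2$. At an end where $V\le0$, it applies with $g=-1$. So $V\in\M$ in all cases, and Theorem \ref{thmformula} gives \eqref{formula}. Hence $\Omega\in\E$, with symbol $(\Theta_\mu,S,1,1)$. By Stirling's formula, $\arg\det\Theta_\mu$ changes by $-\pi\tr\mu$ from $-\infty$ to $+\infty$. The index of $\Omega$ is $-N$, and \eqref{levinson} follows.

(c) If $V\in\M$, then (b) applies to every $gV$. Let $V\notin\M$. Suppose that (C1) and (C2) hold for $g_1V$ and $g_2V$, where $g_1\ne g_2$ and $0<|g_1|\le|g_2|$. Then $g_2/g_1\notin[0,1]$. Proposition \ref{tauber}, applied to $g_1V$ at both ends, gives $V\in\M$, a contradiction. So the hypotheses of the implication hold for at most one $g\ne0$. The case $g=0$ is covered by (b).
\end{proof}

\begin{corollary}\label{positive}
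Let $V\in L^1(\R)$ be nonnegative. Then $\Omega_\pm\in\E$ if and only if both limits $c_\pm=\lim_{r\to\infty}rQ_\pm(r)$ exist and are finite. In that case $\nu_\pm^2=c_\pm+\frac14$.
\end{corollary}

\begin{proof}
We may assume that $V\ne0$. Put $V_\ell(s)=\ell^2V(\ell s)$.

If $\Omega\in\E$, then $V\in\M$ as above, and $Q\le C/r$ by monotonicity. The functions $F_\ell=f(\ell\,\cdot,i/\ell)$ satisfy $F_\ell''=(V_\ell+1)F_\ell$ and converge locally uniformly to $h_{\nu_+}(i\,\cdot)>0$. Hence $V_\ell\dd s\to(\nu_+^2-\frac14)s^{-2}\dd s$ vaguely on $(0,\infty)$. With $Q\le C/r$, this gives $\ell Q(\ell)\to\nu_+^2-\frac14$.

Conversely, suppose that the limits exist, and let $\nu_\pm=(c_\pm+\frac14)^{1/2}\ge\frac12$. Conditions (C1) and (C3) hold because $H\ge0$ and $|u|$ is convex for every real zero energy solution $u$. By the Volterra equation and \eqref{volterra}, $f_\pm(\pm\ell s,1/\ell)\to h_{\nu_\pm}(s)$ for $s>0$, with locally bounded $s$-derivatives. So, by \eqref{psi}, $w_\ell(s)=(Tf_-)(\ell s,1/\ell)$ has bounded Cauchy data at $s=\pm1$, and
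\[
\int_{-1}^1\big(|w_\ell'|^2+V_\ell|w_\ell|^2\big)\le\int_{-1}^1|w_\ell|^2+C .
\]
Since $\pi^2/4>1$, Poincar\'e's inequality shows that the left side is bounded. The mass of $V_\ell$ in any neighbourhood of $0$ tends to infinity. Hence every limit point of $w_\ell$ is continuous on $[-1,1]$ and vanishes at $0$. If $(T_*,R_*)$ is a limit point of $(T,R_+)$ at $0+$, it follows that $T_*h_{\nu_-}$ and $\overline{h_{\nu_+}}+R_*h_{\nu_+}$ tend to $0$ at the origin. As $h_{\nu_\pm}$ do not, $T_*=0$ and $R_*$ is uniquely determined. The same holds for $R_-$. So (C2) holds, and Theorem \ref{main}(b) applies.
\end{proof}

\begin{remark}
If $\langle x\rangle V\in L^1$, then $V\in\M$, and (C1) and (C2) are classical \cite{DT,Kl}. Condition (C3) holds because a nontrivial zero energy solution is asymptotic to a nonzero multiple of $1$ or of $x$. By \eqref{volterra}, $\nu_\pm=\frac12$. So $\Omega-\Omega_S$ is compact, as expected in \cite{KR}.
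\end{remark}

\begin{remark}
Let $V=(\nu_\pm^2-\frac14)x^{-2}$ for $\pm x\ge1$, with arbitrary $\nu_\pm\ge0$. The entries of $\Sigma$ are bounded quotients of convergent series in real powers of $k$ and in $\ln k$. Thus (C2) holds, and so does (C1). The choice $V=u''/u$, with $u$ smooth, positive and equal to $|x|^{-1/2}$ for $|x|\ge1$, shows that (C3) is not redundant. This example is the analogue of a $p$-resonance in two dimensions, for which a larger algebra is used in \cite{ANRR}.
\end{remark}

\section{Failure of restricted norm convergence}\label{seccounter}

If $\Omega\in\E$, then $\|(\Omega-1)\chi(A\le-t)\|\to0$, by Proposition \ref{nec} and \eqref{limits}. We violate this with pairs of distant scatterers. Each pair is almost transparent, but between its two members a wave changes sign. The mechanism is the logarithmic growth of the Hilbert transform at a jump, which also underlies the counterexample of \cite{MTT}.

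We need the following case of the inverse scattering theorem \cite{DT}, \cite[Ch.~3]{Ma}. Let $R\in C_c^\infty(\R\setminus\{0\})$ be real and even, with $|R|<1$. Then there is a real potential with $\langle x\rangle V\in L^1$ and no eigenvalues such that $R_+=R$. Its transmission coefficient is the outer function of modulus $(1-R^2)^{1/2}$ which tends to $1$ at infinity.

For real $p\in L^1(\R)$, let $Y_p(k)$ be the propagator of \eqref{system}, with $q=p$, from $+\infty$ to $-\infty$. It is continuous in $k$. It also depends continuously on $p\in L^1$, uniformly in $k$. Translating $p$ conjugates it by a diagonal unitary matrix, and $Y_p(0)=1$ if $\int p=0$. If $V=p'+p^2\in L^1$, its columns are $(1,R_-)/T$ and $(\overline{R_-},1)/\overline T$.

\begin{lemma}\label{pair}
For every $\varepsilon>0$ there are $k_*>0$ and real $p_1,p_2\in C_c^\infty(\R)$ of mean zero such that, after arbitrary independent translations of $p_1$ and $p_2$,
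\[
\sup_k\|Y_{p_1}(k)Y_{p_2}(k)-1\|<\varepsilon,\qquad\|Y_{p_1}(k_*)+1\|<\varepsilon .
\]
\end{lemma}

\begin{proof}
Fix an even $\zeta\in C_c^\infty(\R\setminus\{0\})$ with values in $[0,1]$, equal to $1$ near $k=1$. Let $\vartheta$ be smooth and even, equal to $0$ on $[0,1]$ and to $\pi/2$ on $[1+\delta,\infty)$. Put $\alpha_1=\zeta\sin\vartheta$ and $\alpha_2=\zeta\cos\vartheta$. For $t>0$, the functions $\alpha_j\big((1-e^{-2t\alpha_j^2})/\alpha_j^2\big)^{1/2}$ are smooth, and hence are reflection coefficients of potentials $V_j$ as above. They are $O(\sqrt t)$, uniformly in $\delta$. With $\mathcal H$ the Hilbert transform,
\[
T_j=e^{-t(1+i\mathcal H)\alpha_j^2},\qquad T_1T_2=e^{-t(1+i\mathcal H)\zeta^2}=1+O(t),
\]
again uniformly in $\delta$. Fix $t$ small. As $\delta\to0$ one has $|\mathcal H\alpha_1^2(1)|\to\infty$, whereas $\mathcal H\alpha_1^2(0)=0$. So for small $\delta$ there is $k_*>0$ with $t|\mathcal H\alpha_1^2(k_*)|=\pi$, and then $T_1(k_*)=-1+O(t)$.

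At $k=0$ both potentials have $T=1$ and $R_+=0$. Hence their two zero energy Jost solutions coincide. This solution $u$ tends to $1$ at both ends, and it is positive since there are no eigenvalues. The first moment condition gives $u'\in L^1$. So $p_j=u'/u$ is integrable with mean zero, and $V_j=p_j'+p_j^2$. The two norms in the statement are $O(\sqrt t)$. Finally, approximate $p_j$ in $L^1$ by elements of $C_c^\infty$ of mean zero.
\end{proof}

\begin{theorem}\label{counter}
Let $\omega:[1,\infty)\to(0,\infty)$ tend to infinity. There is a smooth real $V\in L^1(\R)$, supported in $[1,\infty)$ and with $|V(x)|\le\omega(x)x^{-2}$, such that {\rm(C1)--(C3)} hold and $S(0)=1$, while
\[
\|(\Omega-1)\chi(A\le-t)\|\ge1\qquad\text{for all }t .
\]
Consequently $\Omega_\pm\notin\E$, and $\Omega-\Omega_S$ is not compact.
\end{theorem}

\begin{proof}
a) For $n\ge1$ apply Lemma \ref{pair} with $\varepsilon_n=2^{-n}/100$. Choose a unit vector $\phi$ with $\hat\phi$ smooth and supported so close to $-k_*$ that $k>0$ and $\|Y_{p_1}(k)+1\|<\varepsilon_n$ whenever $\hat\phi(-k)\ne0$. Set
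\[
p^{(n)}=p_1(\cdot-L)+p_2(\cdot-3L),\qquad\phi_n=\phi(\cdot-2L).
\]
Take $L$ so large that $p^{(n)}$ is supported in $(1,\infty)$, that $\phi_n$ has norm at least $3/4$ in the gap between the two supports, and that $\|\chi(A>-n)\phi_n\|\le1/n$. The last requirement can be met because the translation adds $2L(-i\partial_x)$ to $A$, and $\phi$ has negative momentum.

Let $q(x)=\sum_n\ell_n^{-1}p^{(n)}(x/\ell_n)$ and $V=q'+q^2$. The $n$-th piece of $V$ has $L^1$-norm $C_n/\ell_n$ and is bounded by $C_n'x^{-2}$, with constants independent of $\ell_n$. If $\ell_n\ge1$ grows fast enough, the pieces have disjoint ordered supports, $V\in L^1$, and $|V|\le\omega x^{-2}$. We dilate $\phi_n$ and the $n$-th gap by $\ell_n$ as well, which preserves the above bounds.

b) The zero energy solution $\exp\int_0^xq$ is positive, so $H\ge0$. All zero energy solutions are affine on $\R_-$. Hence $H$ has no eigenvalue and no critical resonance. The product $\prod_nY_{p^{(n)}}(\ell_nk)$ converges uniformly in $k$, and its first column is $(1,R_-)/T$. It is continuous and equals $1$ at $k=0$. Therefore $S(0)=1$.

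c) All the partial products are within $1/50$ of the identity. In the $n$-th gap one has $Tf_-=X_1e^{ikx}+X_2e^{-ikx}$, where
\[
X(k)=T(k)\Big(\prod_{j<n}Y_{p^{(j)}}(\ell_jk)\ Y_{p_1(\cdot-L)}(\ell_nk)\Big)^{-1}e_- .
\]
Thus $|X_1|+|X_2+1|\le1/4$ whenever $\hat\phi_n(-k)\ne0$. The second component of $\F\phi_n$ vanishes, so $\Omega\phi_n$ involves only $Tf_-$. By Plancherel's theorem, $(\Omega+1)\phi_n$ has norm at most $1/4$ in the gap. Hence $\|(\Omega-1)\phi_n\|\ge5/4$. Letting $n\to\infty$ gives the stated inequality, and so $\Omega\notin\E$. Since $\Omega_S\in\E$, the difference $\Omega-\Omega_S$ is not compact.
\end{proof}

\end{document}
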